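\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{Classical feedback does not increase the capacity of phase-insensitive bosonic Gaussian channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that classical feedback does not increase the energy-constrained classical capacity of any phase-insensitive bosonic Gaussian channel.
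This extends Shannon's theorem on feedback to the thermal attenuator, the amplifier and the additive-noise channel, for all values of the loss, the gain, the noise and the energy.
The result follows from a conditional version of the Gaussian minimum output entropy theorem, in which both the sender and the receiver hold arbitrary quantum memories.
The output entropy conditioned on the receiver's memory is at least the output entropy of the vacuum, plus the change in the regularized relative entropy of entanglement between the two parties.
We also prove that this inequality is optimal.
Our proof combines complex interpolation with a monogamy inequality for the Fisher information of two quantum memories along a sequence of weak heterodyne measurements.
As a further consequence, shared entanglement of any kind can raise the communication rate by at most its regularized relative entropy of entanglement per channel use, even in the presence of feedback.
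\end{abstract}

\section{Introduction}
The classical Gaussian channel adds to a complex signal an independent Gaussian noise of variance $\nu$.
With signal power $E$, its capacity is $\ln(E+\nu)-\ln\nu$, the difference between the largest and the smallest output entropy.
Shannon proved that the capacity of a memoryless channel does not increase if the receiver can talk back to the sender \cite{shannon}.
For the Gaussian channel the reason is an entropy inequality.
The output $B$ contains fresh noise, so its entropy conditioned on any record $M$ of the past is at least the entropy of the noise.

In the quantum regime, optical and microwave links are modeled by the phase-insensitive bosonic Gaussian channels $\Phi_{\tau,\nu}$ \cite{holevo,hw}.
Here $\tau$ is the transmissivity or the gain, and $\nu$ is the mean photon number of the output when the input is the vacuum.
The minimum output entropy theorem \cite{ggch,ghg} states that the output entropy is at least
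\begin{equation}
g(\nu):=(\nu+1)\ln(\nu+1)-\nu\ln\nu
\end{equation}
per mode.
It implies that the classical capacity without feedback, with $E$ input photons per use, is
\begin{equation}\label{eq:C}
C(\Phi_{\tau,\nu},E)=g(\tau E+\nu)-g(\nu)\;.
\end{equation}

Shannon's argument does not carry over to this setting.
If the input is entangled with a quantum memory $M$ of the receiver, the conditional entropy $S(B|M)$ can be smaller than $g(\nu)$, and this is why shared entanglement increases the capacity \cite{bsst}.
Moreover, classical feedback can help to distill entanglement from the channel itself \cite{reverse}.
Indeed, Shannon's theorem is false for general quantum channels, and the gain from classical feedback can be arbitrarily large \cite{bdss,ss}.

Here we show that it is true for all the channels $\Phi_{\tau,\nu}$ (Theorem~\ref{thm:feedback}): the capacity with unlimited classical feedback is
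\begin{equation}\label{eq:Cfb}
C_{\mathrm{fb}}(\Phi_{\tau,\nu},E)=g(\tau E+\nu)-g(\nu)\;.
\end{equation}
The local operations and the quantum memories are arbitrary, and need not be Gaussian.
We derive \eqref{eq:Cfb} from a conditional minimum output entropy inequality (Theorem~\ref{thm:main}).
Let the sender hold the input $A$ and a memory $A'$, and let $\cE$ be the regularized relative entropy of entanglement.
For any state of $AA'M$ with finite input energy,
\begin{equation}\label{eq:intro}
S(B|M)\ge g(\nu)+\cE(A':BM)-\cE(AA':M)\;.
\end{equation}
The conditional entropy can thus fall below $g(\nu)$ only by consuming entanglement, and creating that entanglement raises it by at least the same amount.

Feedback was known to be useless for entanglement-breaking channels \cite{bn}, which in our family are those with $\nu\ge\tau$.
The closest earlier result is due to Ding, Quek, Shor and Wilde \cite{dqsw}, who bounded the feedback capacity by the maximum output entropy $g(\tau E+\nu)$.
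This settles the pure-loss channel, where $\nu=0$, and otherwise leaves a gap $g(\nu)$.
Further upper bounds are given in \cite{bowen,dkqsww}.
We take from \cite{dqsw} the idea of following the sum of a classical correlation and an entanglement term through the protocol.
The new ingredient is \eqref{eq:intro}, which removes the gap.

Lower bounds on $S(B|M)$ in terms of $S(A|M)$ are provided by the conditional Entropy Power Inequality, conjectured by K\"onig \cite{koenig} and proven by De Palma and Trevisan \cite{dpt} (see also \cite{dph}).
For the quantum-limited amplifier and $S(A|M)=0$ it gives $\ln(1+2\nu)$, which is smaller than $g(\nu)$.
No bound that depends only on $S(A|M)$ can reach $g(\nu)$ there (Remark~\ref{rem:EPI}).
Recent work has established the entropy photon-number inequality \cite{epni} and the unassisted classical capacity of general Gaussian channels \cite{alg,ga}, and has determined the energy-constrained two-way quantum and secret-key capacities of quantum-limited channels \cite{pirandola,fmgl}.
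These results do not treat classical communication with feedback.

The proof of \eqref{eq:intro} uses the fact that the environment $D$ of the quantum-limited amplifier only sees a heterodyne measurement of the input.
Let $R$ purify the state of $AA'M$.
There are two main steps:
\begin{itemize}
\item We prove \eqref{eq:intro} with $g(\nu)$ replaced by $S(D|R)$ plus a correction (Theorem~\ref{thm:hadamard}).
The correction depends on two analytic families of operators, acting on $M$ and on $R$, that we are free to choose.
This step uses the three-lines theorem in the manner of \cite{wilde,sbt,bt}.
\item We split the heterodyne measurement into many weak measurements.
For each of them, the deficit of $S(D|R)$ is controlled by the excess of a Fisher information of $R$ over the photon number of the input.
A monogamy inequality (Theorem~\ref{thm:monogamy}) forces $M$ to have correspondingly less Fisher information.
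This lets us construct analytic families whose correction pays for the whole deficit (Proposition~\ref{prop:filters}).
\end{itemize}

Section~\ref{sec:GQS} introduces the channels, and Section~\ref{sec:REE} the entanglement measure.
Section~\ref{sec:hadamard} contains the first step, and Sections~\ref{sec:fisher} and~\ref{sec:weak} the second.
We prove \eqref{eq:intro} in Section~\ref{sec:main}, its optimality in Section~\ref{sec:sharp}, and the capacity formula in Section~\ref{sec:capacity}.
The conclusions are in Section~\ref{sec:concl}, and two auxiliary lemmas are in Appendix~\ref{app}.

\section{Gaussian quantum systems}\label{sec:GQS}
All Hilbert spaces are separable.
We write $S(\rho)$ for the von Neumann entropy, $S(\rho\|\sigma)$ for the relative entropy and $I(X:Y)$ for the mutual information.
Complex powers of a positive matrix are taken on its support.

A bosonic mode has annihilation operator $a$, Fock states $|n\rangle$ and normalized coherent states $|w\rangle$, $w\in\mathbb{C}$.
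We set
\begin{equation}
|w):=e^{wa^\dag}|0\rangle\;,\qquad \dd\gamma(w):=e^{-|w|^2}\frac{\dd^2w}{\pi}\;,\qquad\text{so that}\qquad\int|w)(w|\,\dd\gamma(w)=I\;.
\end{equation}
This resolution of the identity is the heterodyne measurement.
The thermal state with mean photon number $\nu$ is
\begin{equation}\label{eq:thermal}
\omega_\nu=\sum_{n\ge0}\omega_\nu(n)\,|n\rangle\langle n|=\int|\sqrt{\nu}\,\bar w\rangle\langle\sqrt{\nu}\,\bar w|\,\dd\gamma(w)\;,\qquad\omega_\nu(n)=\frac{\nu^n}{(1+\nu)^{n+1}}\;.
\end{equation}
Its entropy $g(\nu)$ is the largest among the states with that mean photon number.
The entropy of a mode, possibly together with a finite-dimensional system, is continuous on sets of bounded mean photon number \cite{holevo}.
If $S(B)<\infty$, we define $S(B|M):=S(B)-I(B:M)$.
This equals $S(BM)-S(M)$ whenever $S(M)<\infty$.

\subsection{Phase-insensitive channels}
The pure-loss channel $\mathcal{L}_\eta$ mixes the input with the vacuum on a beam-splitter of transmissivity $0\le\eta\le1$.
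The quantum-limited amplifier $\mathcal{A}_\kappa$ couples the input to the vacuum through a two-mode squeezer of gain $\kappa\ge1$.

\begin{definition}[phase-insensitive Gaussian channel]
For $\nu\ge0$ and $0\le\tau\le1+\nu$ we set
\begin{equation}\label{eq:Phi}
\Phi_{\tau,\nu}:=\mathcal{A}_{1+\nu}\circ\mathcal{L}_\eta\;,\qquad\eta=\frac{\tau}{1+\nu}\;.
\end{equation}
\end{definition}

Up to a phase rotation, these are all the one-mode Gaussian channels that commute with phase rotations \cite{ggch}.
An input with mean photon number $E$ gives an output with mean photon number $\tau E+\nu$.
With $N_{\mathrm{th}}$ thermal photons in the environment, the attenuator has $\tau<1$ and $\nu=(1-\tau)N_{\mathrm{th}}$, and the amplifier has $\tau>1$ and $\nu=(\tau-1)(N_{\mathrm{th}}+1)$.
The additive-noise channel has $\tau=1$.

The next lemma expresses the well-known fact that the complement of the amplifier is a measure-and-prepare channel \cite{ghg}.

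\begin{lemma}[dilation of the amplifier]\label{lem:amp}
Up to an isometry on the output, $\mathcal{A}_{1+\nu}$ has the Stinespring isometry
\begin{equation}
V:A\to L^2(\gamma)\otimes D\;,\qquad(Vx)(w)=(w|x\rangle\,|\sqrt{\nu}\,\bar w\rangle_D\;,
\end{equation}
where the environment $D$ is a bosonic mode.
\end{lemma}
\begin{proof}
Let $\kappa=1+\nu$.
The squeezer maps $|\alpha)\otimes|0\rangle$ to $\kappa^{-1/2}\exp\big(\sqrt{\nu/\kappa}\,b^\dag d^\dag+\alpha b^\dag/\sqrt\kappa\big)|0,0\rangle$.
Apply to the output the isometry that sends a vector $y$ to the function $w\mapsto\sqrt\kappa\,e^{-\nu|w|^2/2}(\sqrt\kappa\,w|y\rangle$ in $L^2(\gamma)$.
The result is $e^{\alpha\bar w}|\sqrt\nu\,\bar w\rangle$, and the vectors $|\alpha)$ span a dense subspace.
\end{proof}

\section{Regularized relative entropy of entanglement}\label{sec:REE}
\begin{definition}[regularized relative entropy of entanglement]
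For a state $\rho$ of finite-dimensional systems $XY$ \cite{vp},
\begin{equation}
\cE_1(\rho):=\min_{\sigma\text{ separable}}S(\rho\|\sigma)\;,\qquad\cE(X:Y)_\rho:=\lim_{n\to\infty}\frac{\cE_1(\rho^{\otimes n})}{n}\;.
\end{equation}
For arbitrary systems, $\cE(X:Y)_\rho$ is the supremum of this quantity over the images of $\rho$ under local channels with finite-dimensional outputs.
\end{definition}

In finite dimension, $\cE$ vanishes on separable states, equals the entanglement entropy on pure states, and does not increase under local operations and classical communication (LOCC) \cite{vp}.
The two parts of the definition are therefore consistent.
Moreover \cite{winter},
\begin{equation}\label{eq:winter}
|\cE(X:Y)_\rho-\cE(X:Y)_\sigma|\le x\ln\min\{\dim X,\dim Y\}+g(x)\;,\qquad x=\tfrac12\|\rho-\sigma\|_1\;.
\end{equation}
To pass to infinite dimension we use the truncation channels
\begin{equation}\label{eq:trunc}
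\rho\mapsto P_k\,\rho\,P_k+\Tr[(I-P_k)\rho]\,|0\rangle\langle0|\;,
\end{equation}
where $P_k$ projects onto the basis vectors $|0\rangle,\ldots,|k\rangle$.
For a mode we take the Fock basis, so that the truncation does not increase the mean photon number.

\begin{lemma}[semicontinuity and monotonicity]\label{lem:lsc}
For arbitrary systems, $\cE$ is lower semicontinuous and does not increase under LOCC.
If $B$ is a mode, $\cE(A':BM)-S(B|M)$ is lower semicontinuous on any set of states with bounded mean photon number in $B$.
\end{lemma}
\begin{proof}
By \eqref{eq:winter}, $\cE$ is a supremum of continuous functions.
Let $\Psi$ be an LOCC channel followed by local channels with finite-dimensional outputs, and let $\rho_k\to\rho$ be the local truncations of $\rho$.
Then $\cE(\Psi(\rho_k))\le\cE(\rho_k)\le\cE(\rho)$, and monotonicity follows for $k\to\infty$.
The last claim holds because $S(B)$ is continuous and $I(B:M)$ is lower semicontinuous.
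\end{proof}

We call \emph{test} a matrix $\Gamma>0$ on $XY$ such that $\Tr[\Gamma\sigma]\le1$ for every separable state $\sigma$.
Lemma~\ref{lem:tests} gives, in finite dimension,
\begin{equation}\label{eq:tests}
\cE(X:Y)_\rho\le\liminf_{n\to\infty}\frac1n\sup_{\Gamma\text{ test on }X^nY^n}\Tr\left[\rho^{\otimes n}\ln\Gamma\right]\;.
\end{equation}
We will estimate the right-hand side with Hadamard's three-lines theorem, in the following form.
If $u$ is holomorphic and bounded on $|\Re\zeta|<2$, then
\begin{equation}\label{eq:three}
u(0)=1\;,\quad\sup_{t\in\mathbb{R}}|u(it)|\le1\;,\quad\sup_{t\in\mathbb{R}}|u(1+it)|^2\le e^{r}\quad\Longrightarrow\quad2\Re u'(0)\le r\;.
\end{equation}
Indeed, the theorem gives $|u(x)|^2\le e^{rx}$ for $0\le x\le1$.

The following identity appeared as a necessary condition for a state to be reversibly generated from Bell and GHZ states \cite{lpsw,gpv,pv}.
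We need it for all states, and we give a proof.

\begin{lemma}[duality]\label{lem:duality}
For any pure state $\psi$ of finite-dimensional systems $X$, $Y$, $Y'$,
\begin{equation}
\cE(X:Y')+S(Y)=\cE(X:Y)+S(Y')\;.
\end{equation}
\end{lemma}
\begin{proof}
Let $\sigma=\sum_kp_k|x_ky_k\rangle\langle x_ky_k|$ be an invertible separable state of $XY$, let $\Gamma$ be a test on $XY'$, and let
\begin{equation}
u(\zeta):=\langle\psi|\,\rho_Y^{-\zeta/2}\,\Gamma^{\zeta/2}\,\sigma^{\zeta/2}\,|\psi\rangle\;.
\end{equation}
Clearly $u(0)=1$ and $|u(it)|\le1$.
The vectors $f_k=\sqrt{p_k}\,\sigma^{-1/2}|x_ky_k\rangle$ satisfy $\sum_k|f_k\rangle\langle f_k|=I$ and $\sigma^{1/2}=\sum_k\sqrt{p_k}\,|x_ky_k\rangle\langle f_k|$.
Hence, for $\Re\zeta=1$,
\begin{equation}
\sigma^{\zeta/2}\psi=\sum_k\sqrt{p_k}\;x_k\otimes y_k\otimes y_k'\qquad\text{with}\qquad\sum_k\|y'_k\|^2=1\;.
\end{equation}
We have $\|\Gamma^{\zeta/2}(x_k\otimes y_k')\|\le\|y_k'\|$ because $\Gamma$ is a test.
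All the nonzero Schmidt coefficients of $\rho_Y^{-\bar\zeta/2}\psi$ across $Y:XY'$ are equal to one.
Therefore $|u(\zeta)|\le\sum_k\sqrt{p_k}\,\|y_k'\|\le1$, and \eqref{eq:three} gives
\begin{equation}
\Tr[\rho_{XY'}\ln\Gamma]+S(Y)\le-\Tr[\rho_{XY}\ln\sigma]=S(\rho_{XY}\|\sigma)+S(Y')\;.
\end{equation}
We apply this to $\psi^{\otimes n}$, optimize over $\Gamma$ and $\sigma$, and use \eqref{eq:tests}.
This proves one inequality, and the other follows by exchanging $Y$ and $Y'$.
\end{proof}

\section{Entanglement gain of Hadamard channels}\label{sec:hadamard}
This section bounds the change of $\cE$ under a channel whose environment is prepared in a pure state from the outcome of a rank-one measurement.

\begin{definition}[filter]
A filter on a finite-dimensional system is a matrix-valued function $F(\zeta)$, holomorphic and bounded on $|\Re\zeta|<2$, such that $F(0)=I$ and $F(it)$ is unitary for any real $t$.
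\end{definition}

A product of filters is a filter, and its derivative at zero is the sum of the derivatives.
Whenever a filter depends on a parameter $z\in\mathbb{C}^m$, we require it to be measurable in $z$ and bounded by $c\,e^{c|z|}$ for some constant $c$.

Let $A$, $A'$, $M$, $R$ and $D$ be finite-dimensional, and let $\psi$ be a unit vector of $AA'MR$.
For $z\in\mathbb{C}^m$, let $e_z\in D$ be unit vectors and $\phi_z\in A$ vectors of at most polynomial growth, both measurable in $z$, with $\int|\phi_z\rangle\langle\phi_z|\,\dd\gamma^m(z)=I$.
We consider the isometry
\begin{equation}\label{eq:V}
V:A\to B\otimes D\;,\qquad(Vx)(z)=\langle\phi_z|x\rangle\,e_z\;,
\end{equation}
where $B$ is a finite-dimensional subspace of $L^2(\gamma^m)$ such that $B\otimes D$ contains the range.
We define the probability density $p$ and the states $\rho^z_{MR}$ by
\begin{equation}
p(z)\,\rho^z_{MR}=\langle\phi_z|\rho_{AMR}|\phi_z\rangle\;.
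\end{equation}
We write $\EE$ for the expectation under $p\,\dd\gamma^m$, and $I(Z:M):=S(M)-\EE\,S(\rho_M^z)$.

\begin{theorem}[entanglement gain of a Hadamard channel]\label{thm:hadamard}
Suppose that $\rho_M^z\ge\epsilon I$ for all $z$ and some $\epsilon>0$.
Let $F_z$ and $G_z$ be filters on $M$ and on $R$ such that
\begin{equation}\label{eq:norm}
\EE\left[F_z(\zeta)^\dag F_z(\zeta)\otimes G_z(\zeta)^\dag G_z(\zeta)\right]\le e^r\,I\qquad\text{for }\Re\zeta=1\;,
\end{equation}
and let
\begin{equation}\label{eq:G}
\cG:=2\Re\EE\left[\Tr\rho_M^zF_z'(0)+\Tr\rho_R^zG_z'(0)\right]\;.
\end{equation}
Then
\begin{equation}\label{eq:hadamard}
\cE(A':BM)_{V\psi}-\cE(AA':M)_\psi\le S(B|M)-S(D|R)-\cG+I(Z:M)+r\;.
\end{equation}
\end{theorem}
\begin{proof}
Choose an orthonormal basis $\{f_k\}$ of $B$ and set $b_z=\sum_k\overline{f_k(z)}f_k$.
Then $\langle b_z|f\rangle=f(z)$ for $f\in B$, and $f\mapsto\int b_zf(z)\,\dd\gamma^m$ is the orthogonal projection of $L^2(\gamma^m)$ onto $B$.
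In particular, for almost every $z$,
\begin{equation}\label{eq:bz}
\langle b_z|V=|e_z\rangle\langle\phi_z|\;,\qquad\langle b_z|\rho_{BM}|b_z\rangle=p(z)\,\rho^z_M\;.
\end{equation}
We define $L_z(\zeta):MR\to BM\otimes DR$ and $T(\zeta):AMR\to BM\otimes DR$ by
\begin{align}
L_z(\zeta)&:=\left[\rho_{BM}^{\zeta/2}\left(|b_z\rangle\otimes(\rho_M^z)^{-\zeta/2}F_z(\zeta)\right)\right]\otimes\big[\,|e_z\rangle\otimes G_z(\zeta)\big]\;,\\
T(\zeta)&:=\int\langle\phi_z|\otimes L_z(\zeta)\,\dd\gamma^m(z)\;.
\end{align}
The function $T$ is holomorphic and bounded on $|\Re\zeta|<2$.
With $\psi'=V\psi$, we have $T(0)\psi=\psi'$ and $T(0)^\dag\psi'=\psi$, and \eqref{eq:bz} gives
\begin{equation}\label{eq:Tprime}
2\Re\langle\psi'|T'(0)|\psi\rangle=-S(BM)+\EE\,S(\rho_M^z)+\cG\;.
\end{equation}
The operator $T(it)$ is a contraction.
Indeed, it is the composition of $V$, a unitary controlled by $z$, the projection onto $B$, and the partial isometry $\rho_{BM}^{it/2}$.

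Now let $\Re\zeta=1$, and let $\sigma$ be an invertible separable state of $MR$.
The map $f\mapsto\int\phi_zf(z)\,\dd\gamma^m$ is the adjoint of an isometry.
Hence $\|\int\phi_z\otimes\sigma^{1/2}L_z^\dag y\,\dd\gamma^m\|^2\le\int\|\sigma^{1/2}L_z^\dag y\|^2\,\dd\gamma^m$ for any vector $y$, that is,
\begin{equation}\label{eq:dom}
T\,(I_A\otimes\sigma)\,T^\dag\le\int L_z\,\sigma\,L_z^\dag\,\dd\gamma^m(z)\;.
\end{equation}
Each $L_z$ is a product operator, so the right-hand side is separable across $BM:DR$.
Its trace is at most $e^r$, since \eqref{eq:bz} gives $L_z^\dag L_z=p(z)\,F_z^\dag F_z\otimes G_z^\dag G_z$.

For a test $\Gamma$ across $BM:DR$, consider
\begin{equation}
u(\zeta):=\langle\psi'|\,\Gamma^{\zeta/2}\,T(\zeta)\,\sigma^{\zeta/2}\,\rho_{AMR}^{-\zeta/2}\,|\psi\rangle\;.
\end{equation}
We have $u(0)=1$ and $|u(it)|\le1$.
For $\Re\zeta=1$, the marginal on $AMR$ of the vector $\rho_{AMR}^{-\zeta/2}\psi$ is a projection.
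Thus $|u(\zeta)|^2\le\Tr[\Gamma\,T(I_A\otimes\sigma)T^\dag]\le e^r$ by \eqref{eq:dom}.
From \eqref{eq:three} and \eqref{eq:Tprime} we get
\begin{equation}
\Tr[\rho_{BMDR}\ln\Gamma]\le S(\rho_{MR}\|\sigma)+S(MR)-S(AMR)+S(BM)-\EE\,S(\rho_M^z)-\cG+r\;.
\end{equation}
The hypotheses are stable under tensor powers, with $r$ and $\cG$ multiplied by the number of copies.
Applying the last inequality to $\psi^{\otimes n}$, with arbitrary $\Gamma$ and $\sigma$ on the $n$ copies, we obtain from \eqref{eq:tests}
\begin{equation}\label{eq:MR}
\cE(BM:DR)\le\cE(M:R)+S(MR)-S(AMR)+S(BM)-\EE\,S(\rho_M^z)-\cG+r\;.
\end{equation}
Finally, Lemma~\ref{lem:duality} for $\psi'$ and for $\psi$ gives
\begin{align}
\cE(A':BM)+S(DR)&=\cE(BM:DR)+S(AMR)\;,\\
\cE(AA':M)+S(R)&=\cE(M:R)+S(MR)\;,
\end{align}
and substituting these identities in \eqref{eq:MR} yields \eqref{eq:hadamard}.
\end{proof}

\begin{remark}
The choice $F_z=(\rho_M^z)^{\zeta/2}\rho_M^{-\zeta/2}$, $G_z=I$ has $r=0$ and $\cG=I(Z:M)$.
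It gives \eqref{eq:intro} with $S(D|R)$ in place of $g(\nu)$.
This is not enough, since $S(D|R)$ can be smaller than $g(\nu)$ when $A$ is entangled with $R$.
\end{remark}

\section{Fisher information of a quantum memory and its monogamy}\label{sec:fisher}
In this section and in the next one, $A$ is the span of the Fock states $|0\rangle,\ldots,|L\rangle$, which is invariant under $a$, and $M$ and $R$ are finite-dimensional.
Let $\rho$ be a state of $AMR$ with invertible marginals $\rho_M$ and $\rho_R$.
We denote its expectations by $\langle\cdot\rangle$, and set
\begin{equation}
\tilde a:=a-\langle a\rangle\;,\qquad N:=\langle\tilde a^\dag\tilde a\rangle\;,\qquad X_R:=\Tr_{AM}[\tilde a\rho]\;,\qquad X_M:=\Tr_{AR}[\tilde a\rho]\;.
\end{equation}

\begin{definition}[Fisher information of the memory]
Let $\rho_R=\sum_ip_i|i\rangle\langle i|$.
For $0\le v\le1$ we define
\begin{equation}\label{eq:J}
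J_R(v):=\sum_{i,j}\frac{|\langle j|X_R|i\rangle|^2}{v\,p_i+(1-v)\,p_j}=\max_Y\left\{2\Re\langle Y\tilde a\rangle-v\langle YY^\dag\rangle-(1-v)\langle Y^\dag Y\rangle\right\}\;,
\end{equation}
where $Y$ ranges over the operators on $R$.
We define $J_M(v)$ in the same way.
The \emph{excess} of $\rho$ is
\begin{equation}
\Xi(\rho):=\int_0^1\max\{J_R(v)-N,\,0\}\,\dd v\;.
\end{equation}
\end{definition}

The two expressions in \eqref{eq:J} agree by maximizing over each matrix element of $Y$.
Integration over $v$ gives the Bogoliubov--Kubo--Mori metric \cite{petz}, namely $\int_0^1J_R(v)\,\dd v=\|X_R\|_{\rho_R}^2$.
Here, for $\Omega=\sum_k\Omega_k|k\rangle\langle k|>0$,
\begin{equation}\label{eq:BKM}
\|X\|_\Omega^2:=\sum_{k,l}\frac{|\langle k|X|l\rangle|^2}{\Lambda(\Omega_k,\Omega_l)}\;,\qquad\Lambda(x,y):=\frac{x-y}{\ln x-\ln y}\;,\qquad\Lambda(x,x):=x\;.
\end{equation}

\begin{theorem}[monogamy of the Fisher information]\label{thm:monogamy}
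For any $0\le v\le1$,
\begin{equation}\label{eq:monogamy}
v\,J_R(v)+(1-v)\,J_M(1-v)\le N\;.
\end{equation}
Moreover, there is $0\le v_0\le1$ such that
\begin{equation}\label{eq:v0}
\int_0^{v_0}J_R(v)\,\dd v+\int_0^{1-v_0}J_M(v)\,\dd v\ge\int_0^1J_M(v)\,\dd v+\Xi(\rho)\;.
\end{equation}
\end{theorem}
\begin{proof}
Let $Y_R$ and $Y_M$ act on $R$ and on $M$, and let $Y=vY_R+(1-v)Y_M$.
We expand the operator inequality
\begin{equation}
(\tilde a-Y^\dag)^\dag(\tilde a-Y^\dag)+v(1-v)\,(Y_R-Y_M)^\dag(Y_R-Y_M)\ge0\;.
\end{equation}
The terms that contain both $Y_R$ and $Y_M$ cancel, because operators on $R$ commute with operators on $M$.
Taking expectations and maximizing over $Y_R$ and $Y_M$ gives \eqref{eq:monogamy}.

The function $J_R$ is continuous and convex, and $J_R(1)\le N$ by \eqref{eq:monogamy}.
Hence the set where $J_R\le N$ is an interval $[v_0,1]$.
For $v<v_0$ we have $J_R(v)>N$, and \eqref{eq:monogamy} implies $J_M(1-v)\le N$.
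Therefore $\int_0^{v_0}\left(J_R(v)-J_M(1-v)\right)\dd v\ge\Xi(\rho)$, which is \eqref{eq:v0}.
\end{proof}

\begin{remark}
If $\rho_{AR}$ is separable, then $|\langle Y\tilde a\rangle|^2\le N\langle Y^\dag Y\rangle$, as in the criterion of Hillery and Zubairy \cite{hz}.
In this case $J_R(0)\le N$, and the excess vanishes by convexity.
\end{remark}

\section{Weak heterodyne measurements}\label{sec:weak}
We now compare the terms of \eqref{eq:hadamard} for a single weak measurement.
A beam-splitter removes a fraction $s$ of the mode $A$, and the removed light is measured by heterodyne detection.
The Kraus operators with respect to $\dd\gamma$ are
\begin{equation}\label{eq:K}
K_s(w)=(1-s)^{a^\dag a/2}\,e^{\sqrt s\,\bar w\,a}\;.
\end{equation}
We write $K_s(w)\,\rho\,K_s(w)^\dag=q(w)\,\rho^w$ with $\Tr\rho^w=1$, and in this section $\EE$ is the expectation under $q\,\dd\gamma$.
The heterodyne moments are $\EE w=\sqrt s\,\langle a\rangle$, $\EE w^2=s\langle a^2\rangle$ and $\EE|w|^2=1+s\langle a^\dag a\rangle$.

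Fix $\epsilon>0$, and let $\mathcal{S}$ be the set of the states of $AMR$ such that
\begin{equation}\label{eq:class}
\Tr_A[P\rho]\ge\epsilon\,\Tr[P\rho]\;I_{MR}\qquad\text{for any }P\ge0\text{ on }A\;.
\end{equation}
This set contains every state $\rho\ge\epsilon I$, and it contains $\rho^w$ whenever it contains $\rho$.
For $\rho\in\mathcal{S}$ we have $\rho_M,\rho_R\ge\epsilon I$ and $J_M,J_R\le4L/\epsilon$.

All the estimates below are uniform over $\rho\in\mathcal{S}$ and $0<s\le1/2$.
The symbol $O(s^k)$ denotes a quantity of norm at most $c\,s^ke^{c|w|}$, with $c$ depending only on $\epsilon$, on the dimensions, and on the parameter $\delta$ introduced later.
Since both $K_s(w)$ and its inverse are $O(1)$,
\begin{equation}\label{eq:expand}
\rho_R^w=\rho_R+\sqrt s\,\big(\bar wX_R+wX_R^\dag\big)+O(s)\;,\qquad\EE\rho_R^w=\rho_R\;,
\end{equation}
and the same holds for $M$.

\subsection{Entropy of the memory and of the environment}
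\begin{lemma}[information on the memory]\label{lem:info}
We have
\begin{equation}
S(\rho_M)-\EE\,S(\rho_M^w)=s\int_0^1J_M(v)\,\dd v+O(s^{3/2})\;.
\end{equation}
\end{lemma}
\begin{proof}
On the states larger than $\epsilon I$ the entropy has bounded third derivatives, and its Hessian at $\rho_M$ is $-\|\cdot\|_{\rho_M}^2$.
We insert \eqref{eq:expand} in the Taylor expansion.
The linear term has zero mean, and $\frac12\EE\|\bar wX_M+wX_M^\dag\|_{\rho_M}^2=\|X_M\|_{\rho_M}^2+O(s)$.
\end{proof}

\begin{proposition}[entropy deficit of the environment]\label{prop:env}
Fix $\nu>0$, and let $\rho_{DR}=\EE\left[|\sqrt\nu\,\bar w\rangle\langle\sqrt\nu\,\bar w|\otimes\rho_R^w\right]$.
Then, uniformly over $\rho\in\mathcal{S}$ as $s\to0$,
\begin{equation}
S(D|R)\ge g(\nu)-s\,\Xi(\rho)-o(s)\;.
\end{equation}
\end{proposition}
\begin{proof}
The mean photon number of $D$ is $\nu(1+s\langle a^\dag a\rangle)$, hence
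\begin{equation}\label{eq:cross}
S(D|R)=g(\nu)+s\,\langle a^\dag a\rangle\int_0^1\frac{\nu\,\dd v}{\nu+v}-S(\rho_{DR}\|\omega_\nu\otimes\rho_R)\;.
\end{equation}
We first bound $\rho_{DR}$ from below.
For $0\le x\le1$ let $y(x)=\Tr_{AM}\big[e^{x\sqrt s\,\bar wa}\rho\,e^{x\sqrt s\,wa^\dag}\big]$.
We have $\|y'(x)\|\le2\sqrt{sL}\,|w|\Tr y(x)$, and $y(x)\ge\epsilon\Tr y(x)\,I$ by \eqref{eq:class}.
Thus $y'\ge-(2\sqrt{sL}\,|w|/\epsilon)\,y$.
Integrating and using $(1-s)^{a^\dag a}\ge(1-s)^L$, we get $q(w)\rho_R^w\ge e^{-c\sqrt s\,(1+|w|^2)}\rho_R$.
By \eqref{eq:thermal}, both $\rho_{DR}$ and $\omega_\nu\otimes\rho_R$ are then larger than
\begin{equation}
\Omega_s:=\frac{e^{-c\sqrt s}}{1+c\sqrt s}\;\omega_{\nu/(1+c\sqrt s)}\otimes\rho_R\;.
\end{equation}
Lemma~\ref{lem:quad} gives $S(\rho_{DR}\|\omega_\nu\otimes\rho_R)\le\frac12\|\rho_{DR}-\omega_\nu\otimes\rho_R\|^2_{\Omega_s}$.

The matrix $q(w)\rho_R^w$ is a polynomial of degree at most $L$ in each of $w$ and $\bar w$.
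Therefore
\begin{equation}
\rho_{DR}-\omega_\nu\otimes\rho_R=\sqrt s\,\big(W_{10}\otimes\hat X+W_{10}^\dag\otimes\hat X^\dag\big)+\sum_{k,l=0}^LW_{kl}\otimes O(s)\;,
\end{equation}
where $\hat X=X_R+\langle a\rangle\rho_R$ and $W_{kl}=\int\bar w^kw^l\,|\sqrt\nu\,\bar w\rangle\langle\sqrt\nu\,\bar w|\,\dd\gamma$.
The matrix elements are
\begin{equation}
\langle n|W_{kl}|n'\rangle=\delta_{n+k,\,n'+l}\,\frac{\nu^{(n+n')/2}\,(n+k)!}{(1+\nu)^{n+k+1}\sqrt{n!\,n'!}}\le c\,(1+n)^L\,\omega_\nu(n)\;,
\end{equation}
where $c$ now depends also on $\nu$.
Since $\Lambda(x,y)\ge\min\{x,y\}$, the series \eqref{eq:BKM} for $\|W_{kl}\otimes X\|^2_{\Omega_s}$ converges uniformly for small $s$, for $\|X\|\le1$ and for $\rho_R\ge\epsilon I$.
We can then replace $\Omega_s$ by $\Omega_0$ in the leading term, with an error $o(s)$.
Using $\langle n|W_{10}|n+1\rangle=\sqrt{(n+1)/\nu}\;\omega_\nu(n+1)$ and summing over $n$, we find
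\begin{align}
S(\rho_{DR}\|\omega_\nu\otimes\rho_R)&\le s\sum_{i,j}\frac{\nu\,|\langle j|\hat X|i\rangle|^2}{\Lambda\big((1+\nu)p_j,\,\nu p_i\big)}+o(s)\nonumber\\
&=s\int_0^1\frac{\nu}{\nu+v}\sum_{i,j}\frac{|\langle j|\hat X|i\rangle|^2}{v\,p_i+(1-v)\,p_j}\,\dd v+o(s)\;.
\end{align}
The last sum equals $J_R(v)+|\langle a\rangle|^2$, because $\Tr X_R=0$.
With \eqref{eq:cross} we conclude that
\begin{equation}
g(\nu)-S(D|R)\le s\int_0^1\frac{\nu}{\nu+v}\left(J_R(v)-N\right)\dd v+o(s)\le s\,\Xi(\rho)+o(s)\;.
\end{equation}
\end{proof}

\subsection{Construction of the filters}
The centered increment $\xi:=\sqrt s\,w-s\langle a\rangle$ satisfies
\begin{equation}\label{eq:xi}
\EE\xi=0\;,\qquad\EE|\xi|^2=s+O(s^2)\;,\qquad\EE\xi^2=O(s^2)\;.
\end{equation}

\begin{lemma}[filter on one memory]\label{lem:filter}
Fix $0<\delta<1/2$.
Let $\delta\le v\le1-\delta$ and $\lambda=(1-v)/v$.
There are filters $G_w$ on $R$, of size $O(1)$, and uniformly bounded operators $Q_t$ on $R$, independent of $w$, such that
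\begin{equation}\label{eq:GG}
G_w(1+it)^\dag\,G_w(1+it)=I+\xi\,Q_t+\bar\xi\,Q_t^\dag+\Delta_{w,t}\;,
\end{equation}
where $\Delta_{w,t}=O(s)$ and $\EE\Delta_{w,t}=-s\lambda\,Q_t^\dag Q_t+O(s^{3/2})$ uniformly in $t\in\mathbb{R}$, and
\begin{equation}\label{eq:gain}
2\Re\EE\Tr\left[\rho_R^w\,G_w'(0)\right]\ge s\left(\int_0^vJ_R(x)\,\dd x-\delta\right)-O(s^{3/2})\;.
\end{equation}
The same holds with $M$ in place of $R$.
\end{lemma}
\begin{proof}
\emph{Definition of the filter.}
We work in the eigenbasis of $\rho_R$, and write $X_{ji}=\langle j|X_R|i\rangle$.
Let $\mathcal{T}\subset\mathbb{R}\setminus\{0\}$ be a finite set, to be chosen depending only on $\delta$, $\epsilon$ and the dimensions.
For $\theta_{ij}\in\mathcal{T}$ and uniformly bounded coefficients $y_{ij}\in\mathbb{C}$, we set
\begin{equation}
Y(\zeta):=\sum_{i,j}y_{ij}\big(e^{\theta_{ij}\zeta/2}-1\big)|i\rangle\langle j|\;,\qquad Y_\pm:=Y(\pm1+it)\;,\qquad Q_t:=Y_+-Y_-\;,
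\end{equation}
and
\begin{equation}\label{eq:H}
H_t:=\frac12\left(Q_tQ_t^\dag+Q_t^\dag Q_t+[Y_+^\dag,Y_+]-[Y_-^\dag,Y_-]\right)+\lambda\,Q_t^\dag Q_t=\sum_\mu e^{i\mu t}H^{(\mu)}\;.
\end{equation}
The real frequencies $\mu$ lie in a finite set determined by $\mathcal{T}$, and $H^{(-\mu)}=H^{(\mu)\dag}$ because $H_t$ is Hermitian.
We define
\begin{align}
\Theta_w(\zeta)&:=\xi\,Y(\zeta)-\bar\xi\,Y(-\bar\zeta)^\dag\;,\qquad U(\zeta):=-\frac12\sum_{\mu\ne0}\frac{e^{\mu\zeta}-1}{\sinh\mu}\,H^{(\mu)}\;,\\
G_w(\zeta)&:=\exp\big(-s\zeta H^{(0)}/2\big)\,\exp\big(\Theta_w(\zeta)+s\,U(\zeta)\big)\;.
\end{align}
The functions $\Theta_w$ and $U$ are entire, bounded on vertical strips, zero at the origin and anti-Hermitian on the imaginary axis.
Hence $G_w$ is a filter of size $O(1)$.

\emph{Proof of \eqref{eq:GG}.}
For $\zeta=1+it$ we have $\Theta_w=\xi Y_+-\bar\xi Y_-^\dag$, and
\begin{equation}
\Theta_w+\Theta_w^\dag=\xi\,Q_t+\bar\xi\,Q_t^\dag\;,\qquad U+U^\dag-H^{(0)}=-H_t\;.
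\end{equation}
Expanding $G_w^\dag G_w=e^{\Theta_w^\dag+sU^\dag}e^{-sH^{(0)}}e^{\Theta_w+sU}$ gives \eqref{eq:GG} with
\begin{equation}
\Delta_{w,t}=\tfrac12\big(\Theta_w+\Theta_w^\dag\big)^2+\tfrac12\big[\Theta_w^\dag,\Theta_w\big]-s\,H_t+O(s^{3/2})\;.
\end{equation}
By \eqref{eq:xi} and \eqref{eq:H}, its mean is $-s\lambda Q_t^\dag Q_t+O(s^{3/2})$.

\emph{Proof of \eqref{eq:gain}.}
With the convention $\mu/\sinh\mu=1$ at $\mu=0$,
\begin{equation}
G_w'(0)=\xi\,Y'(0)+\bar\xi\,Y'(0)^\dag-\frac s2\sum_\mu\frac{\mu}{\sinh\mu}\,H^{(\mu)}\;.
\end{equation}
By \eqref{eq:expand} and \eqref{eq:xi}, the left-hand side of \eqref{eq:gain} equals
\begin{equation}\label{eq:gain2}
s\left(2\sum_{i,j}\theta_{ij}\Re(X_{ji}\,y_{ij})-\sum_\mu\frac{\mu}{\sinh\mu}\Tr\big[\rho_RH^{(\mu)}\big]\right)+O(s^{3/2})\;.
\end{equation}
Writing $\theta$ for $\theta_{ij}$, we compute from \eqref{eq:H}
\begin{equation}
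\Tr[\rho_RH_t]=\sum_{i,j}|y_{ij}|^2\Big[(p_i+p_j+2\lambda p_j)(\cosh\theta-1)+(p_j-p_i)\Big(\sinh\theta-2\sinh\frac\theta2\,\cos\frac{\theta t}2\Big)\Big]\;.
\end{equation}
The weights $\mu/\sinh\mu$ replace $\cos(\theta t/2)$ by $(\theta/2)/\sinh(\theta/2)$.
The second sum in \eqref{eq:gain2} is therefore $\sum_{i,j}|y_{ij}|^2k_{ij}(\theta_{ij})$, where
\begin{align}
k_{ij}(\theta)&:=p_i\,(e^{-\theta}-1+\theta)+p_j\,(e^\theta-1-\theta)+2\lambda\,p_j\,(\cosh\theta-1)\nonumber\\
&\phantom{:}=\theta\,(p_i-p_j)+(1-e^{-\theta})\left((1+\lambda)\,p_j\,e^\theta-p_i-\lambda\,p_j\right)\;.\label{eq:k}
\end{align}
The first line shows that $k_{ij}(\theta)/\theta^2$ extends to a positive continuous function of $(\theta,p_i,p_j,\lambda)$, including $\theta=0$.
We choose $y_{ij}=\theta_{ij}\overline{X_{ji}}/k_{ij}(\theta_{ij})$, which is uniformly bounded for fixed $\mathcal{T}$.
The bracket in \eqref{eq:gain2} becomes $\sum_{i,j}|X_{ji}|^2\,\theta_{ij}^2/k_{ij}(\theta_{ij})$.

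The last term of \eqref{eq:k} vanishes at $\theta^*_{ij}:=\ln(1-v+v\,p_i/p_j)$.
At this point
\begin{equation}
\frac{(\theta_{ij}^*)^2}{k_{ij}(\theta_{ij}^*)}=\frac{\theta_{ij}^*}{p_i-p_j}=\int_0^v\frac{\dd x}{x\,p_i+(1-x)\,p_j}\;,
\end{equation}
where the case $p_i=p_j$ is understood by continuity.
We have $|\theta^*_{ij}|\le\ln(1/\epsilon)$, and $p_i$, $p_j$ and $\lambda$ range over compact subsets of $(0,\infty)$.
We take for $\mathcal{T}$ a sufficiently fine net of $[\ln\epsilon,-\ln\epsilon]$ that avoids zero, and for $\theta_{ij}$ its smallest point nearest to $\theta_{ij}^*$.
Uniform continuity then gives \eqref{eq:gain}.
\end{proof}

\begin{proposition}[filters on both memories]\label{prop:filters}
Let $c_0=2+8L/\epsilon$.
For any $0<\delta<1/2$ there are filters $F_w$ on $M$ and $G_w$ on $R$, of size $O(1)$ and measurable in $(\rho,w)$, such that
\begin{equation}\label{eq:step1}
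\EE\left[F_w(\zeta)^\dag F_w(\zeta)\otimes G_w(\zeta)^\dag G_w(\zeta)\right]\le\big(1+c\,s^{3/2}\big)I\qquad\text{for }\Re\zeta=1\;,
\end{equation}
and
\begin{equation}\label{eq:step2}
2\Re\EE\left[\Tr\rho_M^wF_w'(0)+\Tr\rho_R^wG_w'(0)\right]\ge S(\rho_M)-\EE\,S(\rho_M^w)+s\,\Xi(\rho)-c_0\,\delta\,s-c\,s^{3/2}\;.
\end{equation}
\end{proposition}
\begin{proof}
Let $v$ be the point of $[\delta,1-\delta]$ nearest to the number $v_0$ of Theorem~\ref{thm:monogamy}.
We apply Lemma~\ref{lem:filter} to $R$ with the parameter $v$, and to $M$ with the parameter $1-v$.
The corresponding values of $\lambda$ are reciprocal.
By \eqref{eq:xi} and \eqref{eq:GG}, the left-hand side of \eqref{eq:step1} equals
\begin{equation}
I-s\left(\sqrt\lambda\,Q_t^R-Q_t^M/\sqrt\lambda\right)^\dag\left(\sqrt\lambda\,Q_t^R-Q_t^M/\sqrt\lambda\right)+O(s^{3/2})\;,
\end{equation}
which proves \eqref{eq:step1}.
To get \eqref{eq:step2} we add the two inequalities \eqref{eq:gain}, and use \eqref{eq:v0} and Lemma~\ref{lem:info}.
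Replacing $v$ by $v_0$ changes each of the two integrals by at most $4L\delta/\epsilon$.
The filters depend on the eigenbases only through the spectral projections, and all the choices are Borel functions of $\rho$.
\end{proof}

\section{Conditional minimum output entropy inequality}\label{sec:main}
We can now combine the two steps.

\begin{theorem}[conditional minimum output entropy inequality]\label{thm:main}
Let $A$ be a bosonic mode, let $A'$ and $M$ be arbitrary quantum systems, and let $\rho_{AA'M}$ be a state with finite mean photon number in $A$.
Let $B$ be the output of $\Phi_{\tau,\nu}$ applied to $A$, where $\nu\ge0$ and $0\le\tau\le1+\nu$.
Then
\begin{equation}\label{eq:main}
S(B|M)+\cE(AA':M)\ge g(\nu)+\cE(A':BM)\;.
\end{equation}
\end{theorem}
\begin{proof}
\emph{Reductions.}
The output state is continuous in $(\tau,\nu)$.
By Lemma~\ref{lem:lsc} we may then assume $\nu>0$ and $0<\eta<1$, with $\eta$ as in \eqref{eq:Phi}.
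Applying the truncations \eqref{eq:trunc} to $A$, $A'$ and $M$ increases neither $\cE(AA':M)$ nor the mean photon number.
By the same lemma we may assume that $A'$ and $M$ are finite-dimensional and that $A$ has at most $L$ photons.
Let $\psi_{AA'MR}$ be a purification with $R$ finite-dimensional.
After enlarging $A'$, the vector $\psi$ is a limit of vectors with invertible marginal on $AMR$.
By \eqref{eq:winter} and Lemma~\ref{lem:lsc} we may finally assume $\rho_{AMR}\ge\epsilon I$ for some $\epsilon>0$, so that $\rho_{AMR}\in\mathcal{S}$.

\emph{Splitting the measurement.}
For large $m$, define $s$ by $(1-s)^m=1-\eta$.
Then $ms\le-\ln(1-\eta)$.
We apply the weak measurement \eqref{eq:K} to $A$ for $m$ consecutive times, with outcomes $z=(w_1,\ldots,w_m)$.
Let $\rho^{(j)}\in\mathcal{S}$ be the state of $AMR$ given $w_1,\ldots,w_j$, and set
\begin{equation}
\Sigma:=s\sum_{j=0}^{m-1}\EE\,\Xi\big(\rho^{(j)}\big)\;.
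\end{equation}
The product of the Kraus operators is
\begin{equation}\label{eq:product}
K_s(w_m)\cdots K_s(w_1)=K_\eta(\alpha(z))\;,\qquad\alpha(z):=\sum_{j=1}^m\beta_jw_j\;,\qquad\beta_j:=\sqrt{\frac{s\,(1-s)^{j-1}}{\eta}}\;.
\end{equation}
Since $\sum_j\beta_j^2=1$, the variable $\alpha$ has law $\gamma$ under $\gamma^m$.

Let the beam-splitter of $\mathcal{L}_\eta$ divide $A$ into the transmitted mode $\tilde A$ and the lost mode $A_0$, each with at most $L$ photons.
Let $\phi_z$ be the projection of $|\alpha(z))$ onto $\tilde A$, and let $e_z=|\sqrt\nu\,\overline{\alpha(z)}\rangle$.
By Lemma~\ref{lem:amp}, the isometry \eqref{eq:V} then implements $\mathcal{A}_{1+\nu}$ on $\tilde A$, with its output embedded in $L^2(\gamma^m)$.
By \eqref{eq:product}, the associated law of $z$ is that of the $m$ weak measurements, and $\rho^z_{MR}=\rho^{(m)}_{MR}$.

\emph{The entanglement gain.}
Fix $\delta$.
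Let $F^{(j)}$ and $G^{(j)}$ be the filters of Proposition~\ref{prop:filters} for the state $\rho^{(j-1)}$ and the outcome $w_j$, and set
\begin{equation}
F_z:=F^{(m)}\cdots F^{(1)}\;,\qquad G_z:=G^{(m)}\cdots G^{(1)}\;.
\end{equation}
Integrating over $w_m,\ldots,w_1$ in this order and using \eqref{eq:step1}, we obtain \eqref{eq:norm} with $r=c\,m\,s^{3/2}$.
The derivatives of the filters at zero add up, and $\rho_{MR}^{(j)}$ is the conditional expectation of $\rho_{MR}^{(m)}$ given $w_1,\ldots,w_j$.
Summing \eqref{eq:step2} over the steps therefore gives
\begin{equation}
\cG\ge I(Z:M)+\Sigma-ms\big(c_0\,\delta+c\sqrt s\big)\;.
\end{equation}
Theorem~\ref{thm:hadamard}, with input $\tilde A$ and with $A'A_0$ in place of $A'$, yields
\begin{equation}\label{eq:A}
\cE(A'A_0:BM)-\cE(AA':M)\le S(B|M)-S(D|R)-\Sigma+ms\big(c_0\,\delta+2c\sqrt s\big)\;.
\end{equation}
More precisely, that theorem requires a finite-dimensional $D$, so we first replace $e_z$ by $P_ke_z/\|P_ke_z\|$.
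This changes neither $\cG$, $r$ nor $I(Z:M)$, and does not increase the mean photon number of $D$.
For $k\to\infty$ the output vector converges in norm by dominated convergence.
Hence $S(DR)$ and $S(BM)=S(A'A_0DR)$ converge, and \eqref{eq:A} follows from the lower semicontinuity of $\cE$.

\emph{The entropy of the environment.}
Prepare $m$ modes $D_j$ in the coherent states $|\sqrt\nu\,\bar w_j\rangle$.
Complete $(\beta_1,\ldots,\beta_m)$ to a real orthogonal matrix, and apply the corresponding passive unitary to these modes.
The first mode ends up in the state $e_z$.
Since $p(z)\rho_R^z$ depends only on $\alpha(z)$, the other $m-1$ modes are in the state $\omega_\nu$ and are independent of each other, of the first mode and of $R$.
Therefore
\begin{equation}
S(D|R)+(m-1)\,g(\nu)=S(D_1\ldots D_m|R)=\sum_{j=1}^mS(D_j|D_1\ldots D_{j-1}R)\;.
\end{equation}
As in Shor's argument for entanglement-breaking channels \cite{shor}, the concavity of the conditional entropy lets us condition the $j$-th term on $w_1,\ldots,w_{j-1}$.
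The modes $D_1,\ldots,D_{j-1}$ are then in a pure state and can be dropped.
Proposition~\ref{prop:env} for the states $\rho^{(j-1)}$ gives
\begin{equation}\label{eq:B}
S(D|R)\ge g(\nu)-\Sigma-m\,o(s)\;.
\end{equation}

\emph{Conclusion.}
When we insert \eqref{eq:B} in \eqref{eq:A}, the term $\Sigma$ cancels.
Since $ms$ is bounded, we can let first $m\to\infty$ and then $\delta\to0$, and we get
\begin{equation}
\cE(A'A_0:BM)-\cE(AA':M)\le S(B|M)-g(\nu)\;.
\end{equation}
Discarding $A_0$ does not increase the first term, and \eqref{eq:main} follows.
\end{proof}

\begin{corollary}[multimode inequality]\label{cor:multi}
Let $A$ consist of $n$ modes with finite mean photon number, and let $B$ be the output of $\Phi_{\tau_1,\nu_1}\otimes\cdots\otimes\Phi_{\tau_n,\nu_n}$.
Then
\begin{equation}\label{eq:multi}
S(B|M)+\cE(AA':M)\ge\sum_{i=1}^ng(\nu_i)+\cE(A':BM)\;.
\end{equation}
\end{corollary}
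\begin{proof}
Send the modes one at a time, apply Theorem~\ref{thm:main} with the memories $A_{i+1}\ldots A_nA'$ and $B_1\ldots B_{i-1}M$, and use the chain rule for the conditional entropy.
\end{proof}

\begin{remark}
For trivial $A'$ and $M$, \eqref{eq:multi} is the minimum output entropy theorem of \cite{ggch,ghg} for these channels.
Our proof does not rely on that theorem.
\end{remark}

\section{Optimality of the conditional minimum output entropy inequality}\label{sec:sharp}
The constant in \eqref{eq:multi} cannot be improved for any channel.
For the quantum-limited amplifier, the inequality is also asymptotically tight for any amount of consumed entanglement.

\begin{theorem}[optimality]\label{thm:sharp}
Equality holds in \eqref{eq:multi} when $A$ is in the vacuum state.
Moreover, for any $\nu\ge0$ and $e>0$ there are, for all large $n$, states of $n$ modes $A$ and a memory $M$ with $\cE(A:M)=e$, whose outputs under $\mathcal{A}_{1+\nu}^{\otimes n}$ satisfy
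\begin{equation}
\lim_{n\to\infty}\big(S(B|M)-n\,g(\nu)\big)=-e\;.
\end{equation}
\end{theorem}
\begin{proof}
For the vacuum input, $B$ is in a product of thermal states and is independent of $A'M$, which proves the first claim.
Let $h$ be the binary entropy, and choose $0<x\le1/2$ with $n\,h(x)=e$.
Take $n$ copies of
\begin{equation}\label{eq:pair}
\sqrt{1-x}\,|0\rangle_A|0\rangle_M+\sqrt x\,|1\rangle_A|1\rangle_M\;.
\end{equation}
For each copy, $S(M)=h(x)$ and $S(BM)=S(D)\le g(\nu+\nu x)$.
Together with Corollary~\ref{cor:multi}, this gives for the $n$ copies
\begin{equation}
0\le S(B|M)-n\,g(\nu)+e\le n\big(g(\nu+\nu x)-g(\nu)\big)\;.
\end{equation}
The right-hand side tends to zero, since $nx=e\,x/h(x)\to0$.
\end{proof}

\begin{remark}\label{rem:EPI}
The entanglement in \eqref{eq:main} cannot be replaced by $-S(A|M)$.
Let a fair classical bit in $M$ select either the state \eqref{eq:pair}, or its marginal on $A$ uncorrelated with the rest of $M$.
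Then $S(A|M)=0$, while the output of $\mathcal{A}_{1+\nu}$ satisfies
\begin{equation}
S(B|M)\le\tfrac12\left(g(\nu+\nu x)-h(x)+g(\nu+(1+\nu)x)\right)\;.
\end{equation}
For $\nu>0$ and small $x$ this is strictly smaller than $g(\nu)$.
\end{remark}

\section{Feedback-assisted classical capacity}\label{sec:capacity}
We use the model of \cite{dqsw}, and we also allow initial entanglement.
The sender holds a message $W$, uniformly distributed on a finite set $\mathcal{W}$.
The memories $A_0'$ of the sender and $M_0$ of the receiver start in a state that does not depend on $W$.
Each round $i=1,\ldots,n$ proceeds as follows.
\begin{enumerate}
\item The sender applies to her memory a quantum channel that depends on the message, and produces a mode $A_i$ and a new memory.
\item The mode $A_i$ goes through $\Phi_{\tau_i,\nu_i}$, with output $B_i$.
\item The receiver applies to $B_iM_{i-1}$ a quantum instrument with finitely or countably many outcomes, and tells the outcome to the sender. The resulting memories are $A_i'$ and $M_i$.
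\end{enumerate}
At the end the receiver measures $M_n$ and guesses $W$, with error probability $p_e$.
Let $E_i<\infty$ be the mean photon number of $A_i$, averaged over the messages and the outcomes.
Let $\cE_{\mathrm{in}}:=\cE(A_0':M_0)<\infty$, and let $\cE_{\mathrm{out}}$ be the average over the messages of $\cE(A_n':M_n)$.

The feedback-assisted capacity $C_{\mathrm{fb}}(\Phi_{\tau,\nu},E)$ is the supremum of the rates $\frac1n\ln|\mathcal{W}|$ that can be achieved with $p_e\to0$ as $n\to\infty$, when every round uses $\Phi_{\tau,\nu}$, the initial state is separable, and $\sum_iE_i\le nE$.

\begin{theorem}[feedback does not increase the capacity]\label{thm:feedback}
Every protocol as above satisfies
\begin{equation}\label{eq:converse}
(1-p_e)\ln|\mathcal{W}|+\cE_{\mathrm{out}}\le\sum_{i=1}^n\big(g(\tau_iE_i+\nu_i)-g(\nu_i)\big)+\cE_{\mathrm{in}}+\ln2\;.
\end{equation}
In particular, for any $\nu\ge0$, $0\le\tau\le1+\nu$ and $E\ge0$,
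\begin{equation}
C_{\mathrm{fb}}(\Phi_{\tau,\nu},E)=C(\Phi_{\tau,\nu},E)=g(\tau E+\nu)-g(\nu)\;.
\end{equation}
\end{theorem}
\begin{proof}
Let $\cE_i$ be the average over the messages of $\cE(A_i':M_i)$.
For a fixed message, steps 1 and 3 are LOCC and $A_i$ has finite mean photon number.
Lemma~\ref{lem:lsc} and Theorem~\ref{thm:main}, averaged over the messages, give
\begin{equation}\label{eq:round1}
\cE_i\le\cE_{i-1}+S(B_i|M_{i-1}W)-g(\nu_i)\;.
\end{equation}
Step 1 does not change the state of $WM_{i-1}$, and step 3 does not depend on $W$.
By data processing and the chain rule,
\begin{align}
I(W:M_i)-I(W:M_{i-1})&\le I(B_i:M_{i-1}W)-I(B_i:M_{i-1})\nonumber\\
&\le S(B_i)-S(B_i|M_{i-1}W)\;.\label{eq:round2}
\end{align}
All the terms are finite, since $\mathcal{W}$ is finite and $S(B_i)\le g(\tau_iE_i+\nu_i)$.
The conditional entropy cancels in the sum of \eqref{eq:round1} and \eqref{eq:round2}.
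Summing over the rounds, we get
\begin{equation}
I(W:M_n)+\cE_{\mathrm{out}}\le\sum_{i=1}^n\big(g(\tau_iE_i+\nu_i)-g(\nu_i)\big)+\cE_{\mathrm{in}}\;,
\end{equation}
and \eqref{eq:converse} follows from data processing and Fano's inequality.

For a separable initial state $\cE_{\mathrm{in}}=0$.
Since $\cE_{\mathrm{out}}\ge0$ and $g$ is increasing and concave, \eqref{eq:converse} implies $C_{\mathrm{fb}}\le g(\tau E+\nu)-g(\nu)$.
This rate is achieved without feedback by coherent states with a Gaussian distribution \cite{hw,holevo}.
\end{proof}

\begin{remark}[broadband channels]
The parameters in \eqref{eq:converse} can change from round to round.
For finitely many parallel channels with frequencies $f_j>0$ and a common energy budget $E$, the feedback capacity is then the maximum of $\sum_j\left(g(\tau_jE_j+\nu_j)-g(\nu_j)\right)$ over $\sum_jf_jE_j\le E$.
This is again the capacity without feedback.
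\end{remark}

\begin{remark}[entanglement as a resource]
If the parties share one copy of a finite-dimensional state $\sigma$ per channel use, \eqref{eq:converse} bounds the rate by $C(\Phi_{\tau,\nu},E)+\cE(\sigma)$.
If instead an unassisted protocol also generates maximally entangled states with vanishing error, then \eqref{eq:winter} and \eqref{eq:converse} bound the sum of the communication rate and the entanglement rate by $C(\Phi_{\tau,\nu},E)$.
\end{remark}

\section{Conclusions}\label{sec:concl}
We have determined the feedback-assisted classical capacity of the thermal attenuator, of the amplifier and of the additive-noise channel for all values of their parameters.
Codes made of coherent states remain optimal when the two parties have unlimited classical feedback and arbitrary quantum memories.
The reason is the conditional inequality \eqref{eq:main}: the rate given up to create entanglement is at least the rate that this entanglement can later return.

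Our converse concerns vanishing error probability under a constraint on the mean energy.
The argument uses the decomposition \eqref{eq:Phi}, and we have not determined the feedback capacity of general phase-sensitive Gaussian channels.
The analogous question for the qubit depolarizing channel \cite{dkqsww} is also left open.

\appendix
\section{Auxiliary lemmas}\label{app}
The first lemma combines pinching with the minimax theorem, as in \cite{bhlp}.

\begin{lemma}\label{lem:tests}
For any bipartite state $\rho$ of total dimension $d$,
\begin{equation}
\cE_1(\rho)\le\sup_{\Gamma\text{ test}}\Tr[\rho\ln\Gamma]+\ln\left(4\log_2d+8\right)\;.
\end{equation}
\end{lemma}
\begin{proof}
Let $\sigma$ be separable and $\sigma'=(\sigma+I/d)/2$.
Let $\sigma''$ be obtained by rounding up each eigenvalue of $\sigma'$ to an integer power of two.
Then $\sigma'\le\sigma''\le2\sigma'$, and $\sigma''$ has $k\le\log_2d+2$ distinct eigenvalues.
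The pinching $\mathcal{P}$ onto its eigenspaces satisfies $\rho\le k\,\mathcal{P}(\rho)$.
For $x>0$, the positive matrix $\Gamma=(\mathcal{P}(\rho)+xI)(\sigma'')^{-1}$ satisfies
\begin{equation}
\Tr[\sigma\Gamma]\le2(1+xd)\;,\qquad\Tr[\rho\ln\Gamma]\ge S(\rho\|\sigma')-\ln(2k)\ge\cE_1(\rho)-\ln(2k)\;.
\end{equation}
Normalizing $\Gamma$ so that $\Tr[\sigma\Gamma]=1$ and letting $x\to0$, we get
\begin{equation}
\min_{\sigma\text{ separable}}\;\sup_{\Gamma>0}\left\{\Tr[\rho\ln\Gamma]-\Tr[\sigma\Gamma]+1\right\}\ge\cE_1(\rho)-\ln(4k)\;.
\end{equation}
The function in braces is concave in $\Gamma$ and affine in $\sigma$, and the separable states form a compact convex set.
By Sion's theorem \cite{sion} we can exchange the minimum and the supremum.
If $\ell$ is the maximum of $\Tr[\sigma\Gamma]$ over the separable states, then $\Gamma/\ell$ is a test and $\Tr[\rho\ln\Gamma]-\ell+1\le\Tr[\rho\ln(\Gamma/\ell)]$.
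\end{proof}

\begin{lemma}\label{lem:quad}
Let $\rho$ and $\sigma$ be states, and let $\Omega$ be a positive operator with trivial kernel such that $\rho\ge\Omega$ and $\sigma\ge\Omega$.
Then $S(\rho\|\sigma)\le\frac12\|\rho-\sigma\|_\Omega^2$.
\end{lemma}
\begin{proof}
For positive definite matrices and $\Delta=\rho-\sigma$, Taylor's formula reads
\begin{equation}
S(\rho\|\sigma)-\Tr\Delta=\int_0^1(1-x)\int_0^\infty\Tr\left[\left(\Delta\,(\sigma+x\Delta+y)^{-1}\right)^2\right]\dd y\,\dd x\;.
\end{equation}
Replacing $\sigma+x\Delta$ by the smaller matrix $\Omega$ increases the trace, and the inner integral becomes $\|\Delta\|_\Omega^2$.
In infinite dimension, we apply this to the compressions onto the first $k$ eigenvectors of $\Omega$, and use the lower semicontinuity of the relative entropy for $k\to\infty$.
\end{proof}

\end{document}
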